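\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Criteria for bases of root functions]{Criteria for bases of root functions of Hill and 1D Dirac operators with measure and distribution potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider periodic and antiperiodic Dirac operators whose potential is a finite measure (with regular atoms) or a distribution with Fourier coefficients in $\ell^p$, $p<\infty$, and a class of Hill operators that includes all $H^{-1}_{per}$-potentials. We give necessary and sufficient conditions for the existence of a Riesz basis of root functions. The naturally ordered root functions form a basis in a separable Banach function space $X$ exactly when these conditions hold and the trigonometric system is a basis in $X$. If the Fourier coefficients of the Dirac potential tend to zero, and in the Hill case, the norms of the eigenprojections are asymptotically equal to
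$(|\mu_n-\la_n^+|+|\mu_n-\la_n^-|)/|\la_n^+-\la_n^-|$, where $\mu_n$ are the Dirichlet eigenvalues. So the criterion of Gesztesy--Tkachenko and Djakov--Mityagin holds for these potentials. We show that it fails for some continuous measures.
\vspace{1mm}\\
{\it Keywords}: Hill operators, Dirac operators, measure potentials, Riesz bases, Banach function spaces, spectral triangles.
\vspace{1mm}\\
{\em 2020 Mathematics Subject Classification:} 34L10, 34L40, 47E05, 46E30.
\end{abstract}

\maketitle

\section*{Content}
\begin{enumerate}
\item[Section 1.] Introduction
\item[Section 2.] Transfer matrices of Hill and Dirac operators
\item[Section 3.] Localization of spectra and Riesz projections
\item[Section 4.] Partial sums in Banach function spaces
\item[Section 5.] Spectral triangles and norms of eigenprojections
\item[Section 6.] Measures whose Fourier coefficients do not tend to zero
\item[Section 7.] Criteria for the basis property
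\end{enumerate}

\section{Introduction}

1. Consider on $[0,\pi]$ the Dirac operator
\begin{equation}\label{dirac}
Ly=iJy'+vy,\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad v=\begin{pmatrix}0&v_1\\v_2&0\end{pmatrix},
\end{equation}
or the Hill operator $Hy=-y''+qy$, with a complex potential and periodic ($Per^+$) or antiperiodic ($Per^-$) boundary conditions. In the classical situation the large eigenvalues come in close pairs $\la_n^\pm$, and one Dirichlet eigenvalue $\mu_n$ lies near each pair. The pairs give an unconditional decomposition of $L^2$ into two-dimensional subspaces. However, the normalized eigenfunctions $u_n^\pm$ of a pair may be almost parallel. For $\la_n^+\ne\la_n^-$ put
\begin{equation}\label{kr}
\kappa_n=\bigl(1-|\langle u_n^+,u_n^-\rangle|^2\bigr)^{-1/2},\qquad r_n=\frac{|\mu_n-\la_n^+|}{|\la_n^+-\la_n^-|}.
\end{equation}
F.~Gesztesy and V.~Tkachenko \cite{GT} proved, for $q\in L^2$, that a Riesz basis of root functions exists if and only if
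\begin{equation}\label{GT}
\sup r_n<\infty .
\end{equation}
P.~Djakov and B.~Mityagin \cite{DM12} proved this for $q\in H^{-1}_{per}$ and for Dirac operators with $v\in L^2$, by means of the inequalities
\begin{equation}\label{old}
r_n\le6\kappa_n,\qquad \kappa_n\le16+72r_n .
\end{equation}
Their main theorem also relates (\ref{GT}) to the ratio of the Lyapunov--Schmidt functionals $\beta_n^\pm$, and to the basis property in rearrangement invariant spaces lying between two Lebesgue spaces.
\bigskip

2. For Dirac operators with $v\in L^1$, the Riesz basis property with parentheses was later established by A.~Savchuk and A.~Shkalikov \cite{SS14}, A.~Savchuk and I.~Sadovnichaya \cite{SaSa15}, and A.~Lunyov and M.~Malamud \cite{LM}. For the same class A.~Makin \cite{Ma} obtained a Riesz basis criterion in terms of the ratio of the off-diagonal entries of the monodromy matrix. Recently B.~Mityagin and P.~Siegl \cite{MS} proved the Riesz basis property under Dirichlet conditions for distributions with Fourier coefficients $O(|m|^{-\alpha})$, $\alpha>0$. They suggested that coefficients in $\ell^p$, $p<\infty$, should suffice. (For such potentials in the theory of integrable equations see \cite{KM}.)

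In this paper the Dirac potential is $\pi$-periodic and belongs to one of the following classes.

\begin{itemize}
\item[(M)] $v_1,v_2$ are complex measures, finite on a period, and at each atom $t$
\begin{equation}\label{reg}
a_t:=\cosh\sqrt{v_1\{t\}v_2\{t\}}\ne0 .
\end{equation}
\item[(F)] $v_1,v_2$ are distributions with Fourier coefficients in $\ell^p$ for some $p<\infty$.
\end{itemize}
Let (R) be the class of those potentials from (M) or (F) whose Fourier coefficients tend to zero. It contains $L^1$ and all of (F). Our Hill operators are those which factor through a Dirac operator of class (R); see Section 2.4. They include all $q\in H^{-1}_{per}$.

In the class (M) the eigenvalues need not be close to the free ones, so the general criterion is stated in terms of the monodromy matrix $M(\la)$.

{\em Criterion. For $v$ in (M) or (F), the root functions of $L$ under $Per^\pm$ contain a Riesz basis if and only if the coefficients of the principal parts of $(1\mp M(\la))^{-1}$ at its poles are uniformly bounded.}
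\bigskip

3. We replace (\ref{old}) by an asymptotic equality. Let $P(\la)$ be the Riesz projection of an eigenvalue $\la$.

{\em For Dirac operators of class (R), and for Hill operators,}
\begin{equation}\label{ecc}
\|P(\la_n^\pm)\|\sim\kappa_n\sim\frac{|\mu_n-\la_n^+|+|\mu_n-\la_n^-|}{|\la_n^+-\la_n^-|}\qquad(\la_n^+\ne\la_n^-),
\end{equation}
where $\sim$ means that the ratio tends to $1$. The right side is the reciprocal of the eccentricity of the ellipse through $\mu_n$ with foci $\la_n^\pm$. It differs from $2r_n$ by at most $1$, so (\ref{GT}) is the criterion for all these operators. This cannot be extended to the whole class (M). In Section 6 we find a continuous measure for which a Riesz basis exists but (\ref{GT}) fails.

The closest result to (\ref{ecc}) is in \cite{DM13} (see also \cite{DM20}). For the potentials of \cite{DM12}, that paper finds $|\la_n^+-\la_n^-|/(|\beta_n^+|+|\beta_n^-|)$ up to $o(1)$. Under additional assumptions on $\beta^\pm_n$ it also gives asymptotic formulas for the sides of the triangle $\la_n^\pm,\mu_n$, of the same shape as (\ref{sides}) below. Formula (\ref{ecc}) needs no such assumptions.
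\bigskip

4. Finally, we determine the function spaces in which the criterion is valid. Let $X$ be any separable Banach function space with $L^\infty\subset X\subset L^1$. It need not be rearrangement invariant.

{\em For all the above operators, the naturally ordered root functions form a basis in $X$ (in $X^2$ for Dirac operators) if and only if they form a Riesz basis in $L^2$ and the trigonometric system is a basis in $X$.}

Bases and equiconvergence in Lebesgue spaces were studied in \cite{GT,DM12,DMeq} for Hill operators, and in \cite{Sa,SaSa20} for Dirac operators. Such results extend by interpolation to rearrangement invariant spaces with nontrivial Boyd indices. Operators of Hardy type, on which Section 4 relies, already appear in \cite{Sa}. We know of no earlier description of all the spaces, and of no such results for the full classes (M) and (F). Our necessary condition on $X$ concerns the natural order only; we do not study other orderings in spaces where Fourier series diverge.

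All the criteria are collected in the main result, Theorem \ref{main}.

\section{Transfer matrices of Hill and Dirac operators}

1. We write $\la=\sigma+i\tau$. For $Per^+$ put $\theta=1$, $\Gamma=2\Z$, and for $Per^-$ put $\theta=-1$, $\Gamma=2\Z+1$. Let $d(x,s)$ be the distance in $\R/\pi\Z$, and let $\Pi_1=\diag(1,0)$, $\Pi_2=\diag(0,1)$. The superscript $0$ refers to $v=0$. Constants $C$ may depend on the potential, and later on the space $X$.

The transfer matrix $Y(x,s)=Y(x,s;\la)$ carries solutions of $Ly=\la y$ from $s$ to $x$. Thus $Y^0(x,s)=e^{-i\la J(x-s)}$. In both classes $Y$ will be entire in $\la$ and right-continuous in $x$, with
\begin{equation}\label{coc}
\det Y=1,\quad Y(x,t)Y(t,s)=Y(x,s),\quad Y(x+\pi,s+\pi)=Y(x,s).
\end{equation}
So $Y(s,x)$ is the adjugate of $Y(x,s)$, and it suffices to prove norm estimates for $s\le x$. Put
$$
\eta(\la)=\sup_{|x-s|\le\pi}e^{-|\tau||x-s|}\,\|Y(x,s)-Y^0(x,s)\| .
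$$

Let $v\in$ (M). At an atom we use the jump condition $y(t)=A_t\,y(t-0)$ with $A_t=\exp(iJv\{t\})$, which is what smoothing of the atom produces. Then $\det A_t=1$, and both diagonal entries of $A_t$ equal $a_t$. The matrix measure
$$
\omega=iJv_{\rm cont}+\sum_t(A_t-1)\delta_t
$$
is finite on a period. We define $Y$ by $dY=-i\la JY\,dx+d\omega(x)\,Y(x-0,s)$ and $Y(s,s)=1$. For $x\ge s$ this means
\begin{equation}\label{duh}
Y(x,s)=Y^0(x,s)+\int_{(s,x]}Y^0(x,t)\,d\omega(t)\,Y(t-0,s),
\end{equation}
and iteration gives
\begin{equation}\label{peano}
Y(x,s)=\sum_{k\ge0}\ \int\limits_{s<t_1<\dots<t_k\le x}Y^0(x,t_k)\,d\omega(t_k)\cdots d\omega(t_1)\,Y^0(t_1,s).
\end{equation}
The determinant is $1$ because the continuous part of $\omega$ is traceless and $\det A_t=1$.
\bigskip

2. For the class (F) we need a priori estimates. We may assume $p\ge2$. Let $\|v\|_{(p)}$ be the $\ell^p$-norm of the Fourier coefficients of $v$.

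\begin{Lemma}\label{lemF}
Let the entries of $v,\tilde v$ be trigonometric polynomials, and let $\|v\|_{(p)},\|\tilde v\|_{(p)}\le R$. Then
\begin{gather}
\eta(\la)\le C(1+|\tau|)^{-1/(2p)},\label{F1}\\
\|Y(x,s)-\tilde Y(x,s)\|\le C\|v-\tilde v\|_{(p)}\,e^{|\tau||x-s|},\qquad|x-s|\le\pi,\label{F2}
\end{gather}
and for every $h>0$ and every scalar $f\in L^2$
\begin{equation}\label{bessel}
\int_\R\Bigl\|\int_0^\pi Y(x,0;\sigma+i\tau)f(x)\,dx\Bigr\|^2d\sigma\le C_h\|f\|_2^2,\qquad|\tau|\le h .
\end{equation}
The constants depend only on $p$, $R$ and $h$.
\end{Lemma}

\begin{proof}
By translation and by interchanging the components we may assume $s=0\le x\le\pi$ and $\tau\ge0$. Write $[f]_a=\|\hat f\|_{L^a(\R)}$, and let $r=(2p)'\in(1,2)$. Fix $\phi\in C_c^\infty(\R)$ equal to $1$ on $[0,\pi]$, and put $w=iJv\phi$. Since $\hat\phi$ decays rapidly, $[w]_p+[w]_{2p}\le C\|v\|_{(p)}$.

Let $Y_w$ be the transfer matrix of the potential $v\phi$ on the line. For $b\ge1$ define the following functions for $x>0$, and extend them by zero:
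$$
E=\diag(E_1,E_2)=e^{-bx}\diag(1,e^{2i\la x}),\qquad U=e^{(i\la-b)x}Y_w(x,0)-E .
$$
By (\ref{duh}),
\begin{equation}\label{U}
U=E*(wE)+E*(wU).
\end{equation}
In particular $[U]_1<\infty$, as $U$ is a convolution of two $L^2$-functions. We have $\hat E_1=(b+i\xi)^{-1}$ and $\hat E_2=(b+2\tau+i(\xi-2\sigma))^{-1}$. Hence
$$
[E]_{p'}\le Cb^{-1/p},\qquad[E_1]_r\le C,\qquad[E_2]_r\le C(1+\tau)^{-1/(2p)} .
$$
The inequalities of H\"older and Young give
$$
[E*(wU)]_1\le C[E]_{p'}[w]_p[U]_1,\qquad[E_i*(w_{ij}E_j)]_1\le C[E_i]_r[w]_p[E_j]_r .
$$
Choose $b=b(p,R)$ so that the first bound is at most $\frac12[U]_1$. Since $w$ is off-diagonal, each nonzero entry of $E*(wE)$ contains $E_2$. Therefore $[U]_1\le C(1+\tau)^{-1/(2p)}$, which gives (\ref{F1}). The same estimates, applied to
$$
U-\tilde U=E*\bigl((w-\tilde w)(E+\tilde U)\bigr)+E*\bigl(w(U-\tilde U)\bigr),
$$
give (\ref{F2}).

The contribution of $Y^0$ to (\ref{bessel}) is bounded by Plancherel's theorem. Put $f_1=e^{(\tau+b)x}f1_{[0,\pi]}$. The remaining contribution is
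$$
I(\sigma)=\int U(x)e^{-i\sigma x}f_1(x)\,dx=\frac1{2\pi}\int\hat E(\xi)\hat W(\xi)\hat f_1(\sigma-\xi)\,d\xi,
$$
where $W=w(E+U)$. By Young's inequality $[W]_{2p}\le C$, uniformly in $\la$. So H\"older's inequality gives, with $k(\xi)=(1+|\xi|)^{-r}$,
$$
\|I(\sigma)\|^r\le C\,(k*|\hat f_1|^r)(\sigma)+C\,(k*|\hat f_1|^r)(-\sigma).
$$
Since $k\in L^1$, convolution with $k$ is bounded in $L^{2/r}$, and (\ref{bessel}) follows.
\end{proof}

For $v\in$ (F) we define $Y$ as the limit of the transfer matrices of the Fourier partial sums of $v$. It exists by (\ref{F2}), it is continuous in $(x,s)$, and it inherits (\ref{coc}) and (\ref{F1})--(\ref{bessel}).
\bigskip

3. In both classes put $V(x)=Y(x,0;0)$ and define
\begin{equation}\label{defL}
Ly=iJV(V^{-1}y)',\qquad V^{-1}y\in W^{1,2},\quad y(\pi)=\theta y(0).
\end{equation}
For $v\in L^2$ this is the usual operator (\ref{dirac}). The matrix $Z=V^{-1}Y(\cdot,0)$ is absolutely continuous and
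\begin{equation}\label{Z}
Z'=-i\la V^{-1}JVZ .
\end{equation}
This follows from the product rule in the class (M), and by passing to the limit in the class (F). Thus the columns of $Y$ solve the equation $Ly=\la y$.

Let $a(s,x)=\prod_{s<t\le x}a_t$, and put $a(s,x)=1$ in the class (F). Since $\sum|a_t-1|$ converges over a period, (\ref{reg}) gives $1/C\le|a(s,x)|\le C$ for $0\le x-s\le\pi$.

\begin{Proposition}\label{propY}
Let $v$ be in (M) or (F).

(a) $\|Y(x,s)\|\le Ce^{|\tau||x-s|}$ for $|x-s|\le\pi$.

(b) If $0<x-s\le\pi$ and $x$ is not an atom, then, uniformly in $\sigma$,
\begin{align*}
e^{i\la(x-s)}Y(x,s)&\to a(s,x)\Pi_1\quad(\tau\to+\infty),\\
e^{-i\la(x-s)}Y(x,s)&\to a(s,x)\Pi_2\quad(\tau\to-\infty).
\end{align*}

(c) The inequality (\ref{bessel}) holds.

(d) If $v\in$ (R), then $\eta(\la)\to0$ as $|\sigma|\to\infty$, uniformly for bounded $\tau$.
\end{Proposition}

\begin{proof}
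In the class (F), parts (a)--(c) follow from Lemma \ref{lemF}. Let $v\in$ (M). The $k$-th term of (\ref{peano}) is at most $e^{|\tau|(x-s)}|\omega|((s,x])^k/k!$, which gives (a).

For $\ell>0$ we have $\|e^{i\la\ell}e^{-i\la J\ell}-\Pi_1\|=e^{-2\tau\ell}$. By dominated convergence, the first limit in (b) is obtained by replacing every $Y^0$ in (\ref{peano}) with $\Pi_1$. Since $\omega_{11}=\sum(a_t-1)\delta_t$, the result is $a(s,x)\Pi_1$. The second limit is symmetric.

By (\ref{duh}), the inner integral in (\ref{bessel}) equals
$$
\int_0^\pi Y^0(x,0)f\,dx+\int_{(0,\pi]}\Bigl(\int_t^\pi Y^0(x,t)f(x)\,dx\Bigr)d\omega(t)\,Y(t-0,0).
$$
Now (c) follows from Plancherel's theorem, (a) and Minkowski's inequality.

To prove (d), first let $v_j$ be measures with Fourier coefficients tending to zero. By Wiener's theorem they have no atoms. We have $\int\psi(t)e^{imt}dv_j(t)\to0$ as $|m|\to\infty$, $m\in2\Z$, for trigonometric polynomials $\psi$. Hence this holds uniformly for $\psi$ in compact subsets of $L^1(|v_j|)$. The functions $1_{(s,x]}(t)e^{i\zeta t}$, with $0\le s\le x\le\pi$ and $|\zeta|\le C$, form such a subset. So $\int_s^xe^{\pm2i\la t}dv_j(t)\to0$ uniformly for bounded $s,x,\tau$. This says that the term $k=1$ of (\ref{peano}) tends to zero uniformly. Gronwall's inequality, applied to (\ref{duh}), gives (d). For $v\in$ (F), approximate by trigonometric polynomials and use (\ref{F2}).
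\end{proof}

4. Now we define the Hill operators. Let $c\in\mathbb C$, and let $\varphi$ be such that the potential $v_1=i\varphi$, $v_2=-i\varphi$ is in (R). Put $\rho=\exp\int_0^x\varphi$ and
\begin{equation}\label{hill}
y^{[1]}=\rho\,(y/\rho)',\qquad Hy=-\rho^{-1}(\rho y^{[1]})'-cy .
\end{equation}
The domain consists of all $y$ such that $y/\rho$ and $\rho y^{[1]}$ are absolutely continuous, $Hy\in L^2$, $y(\pi)=\theta y(0)$ and $y^{[1]}(\pi)=\theta y^{[1]}(0)$. The Dirichlet condition is $y(0)=y(\pi)=0$. Formally $H$ has the potential $q=\varphi'+\varphi^2-c$, which need not be a distribution if $\varphi\notin L^2$.

The next lemma is a version of the well-known Riccati (Miura) representation; cf.\ \cite{Ko,KT}.

\begin{Lemma}\label{miura}
Every Hill operator with $q=w'$, $w\in L^2(\R/\pi\Z)$, defined by quasi-derivatives as in \cite{SS03,DM12}, has the form (\ref{hill}) with $\varphi\in L^2$.
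\end{Lemma}

\begin{proof}
Let $T=(d/dx+2b)^{-1}$ on the circle. Fourier series show that $\|Tw'\|_2\to0$ and $\|T\|_{L^1\to L^2}\to0$ as $b\to+\infty$. So for large $b$ the map $g\mapsto Tw'-Tg^2$ is a contraction of the unit ball of $L^2$. Let $g$ be its fixed point, and put $\varphi=b+g$, $c=b^2$. Then $\psi=\varphi-w$ satisfies $\psi'=c-\varphi^2$, so $\psi$ is periodic and absolutely continuous. With $z=y'-wy$ we have $y^{[1]}=z-\psi y$. Substitution gives $Hy=-z'-wz-w^2y$, with the same domain and boundary conditions as in \cite{SS03,DM12}.
\end{proof}

Let $L$ be the Dirac operator with $v_1=i\varphi$, $v_2=-i\varphi$, and put
$$
\mathbf e=2^{-1/2}(1,-1)^T,\qquad\mathbf e'=2^{-1/2}(1,1)^T .
$$
Then $V\mathbf e=\rho\mathbf e$ and $V\mathbf e'=\rho^{-1}\mathbf e'$, so
$$
L(y\mathbf e+z\mathbf e')=i\rho^{-1}(\rho z)'\,\mathbf e+iy^{[1]}\mathbf e' .
$$
Hence $\mathbf e^TL^2=(H+c)\mathbf e^T$. A number $k\ne0$ is an eigenvalue of $L$ exactly when $k^2-c$ is an eigenvalue of $H$. The same holds for the Dirichlet problems, where the condition for $L$ is $y_1=y_2$ at both ends. Solving $(k-L)(y\mathbf e+z\mathbf e')=f\mathbf e$ we get
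\begin{equation}\label{HL}
\mathbf e^T(k-L)^{-1}\mathbf e=k\,(k^2-c-H)^{-1},\qquad k\ne0,\ k\notin Sp(L).
\end{equation}

\section{Localization of spectra and Riesz projections}

1. Let $v$ be in (M) or (F). Put
$$
M(\la)=Y(\pi,0;\la),\qquad\chi(\la)=\det(1-\theta M)=2-\theta\tr M,\qquad\mathcal N=(1-\theta M)^{-1}.
$$
The eigenvalues of $L$ are the zeros of $\chi$. Suppose $\chi(\la)\ne0$ and $(\la-L)y=f$. Extend $y$ and $f$ by the rule $y(x+\pi)=\theta y(x)$. Variation of constants gives
$$
(1-\theta M_x)y(x)=\int_{x-\pi}^xY(x,s)\,iJf(s)\,ds,\qquad M_x=Y(x,x-\pi).
$$
The matrix $M_x=Y(x,0)MY(0,x)$ satisfies $(1-\theta M_x)^{-1}=(1-\theta M_x^{-1})/\chi$. So the resolvent $(\la-L)^{-1}$ has the kernel
\begin{equation}\label{G}
G(x,s;\la)=\frac{Y(x,s)-\theta Y(x-\pi,s)}{\chi(\la)}\,iJ,\qquad x-\pi<s\le x,
\end{equation}
extended by $G(x,s+\pi)=\theta G(x,s)$. For $x,s\in[0,\pi)$ this can be written as
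\begin{equation}\label{G2}
G(x,s;\la)=Y(x,0)\mathcal N(\la)Y(0,s)\,iJ-1_{\{s>x\}}Y(x,s)\,iJ .
\end{equation}
The last term is entire in $\la$. In particular $L$ has compact resolvent. By a root function we mean any nonzero vector in the range of some $P(\la)$.

\begin{Proposition}\label{loc}
There are $h\ge1$, $m\in\mathbb N$ and numbers $\sigma_j\in[j+\frac14,j+\frac34]$, $j\in\Z$, with $\sigma_{-j-1}=-\sigma_j$, such that the following holds. All zeros of $\chi$ lie in the rectangles
$$
\mathcal R_j=\{\sigma_{j-1}<\sigma<\sigma_j,\ |\tau|<h\},
$$
and each rectangle contains at most $m$ zeros, counted with multiplicity. Outside the rectangles $\|\mathcal N\|\le C$ and
\begin{equation}\label{Gest}
\|G(x,s;\la)\|\le Ce^{-|\tau|d(x,s)},\qquad\|(G-G^0)(x,s;\la)\|\le C\eta(\la)e^{-|\tau|d(x,s)} .
\end{equation}
\end{Proposition}

\begin{proof}
Let $a_*\ne0$ be the product of the $a_t$ over a period. Since $\tr M=\tr M_x$, Proposition \ref{propY}(b) gives
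\begin{equation}\label{chi}
e^{\pm i\pi\la}\chi(\la)\to-\theta a_*\quad\text{as }\tau\to\pm\infty,\text{ uniformly in }\sigma .
\end{equation}
So for some $h\ge1$ we have
\begin{equation}\label{low}
|\chi(\la)|\ge C^{-1}e^{\pi|\tau|}
\end{equation}
when $|\tau|\ge h$. Now we use the usual argument for functions of sine type \cite{Le}. The real translates of $\chi$ form a normal family, and no limit function vanishes identically. By Hurwitz's theorem the number of zeros in a strip $|\sigma-\sigma_0|\le1$ is bounded uniformly in $\sigma_0$. For the same reason, given $\varepsilon>0$, (\ref{low}) holds at all points at distance at least $\varepsilon$ from the zeros. Thus we can choose the lines $\sigma=\pm\sigma_j$, $j\ge0$, at a fixed positive distance from the zeros. Then (\ref{low}) holds for $\chi$ and $\chi^0$ outside the rectangles. The estimates follow from (\ref{G}), Proposition \ref{propY}(a) and the inequality $|\chi-\chi^0|\le2\eta e^{\pi|\tau|}$.
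\end{proof}

2. Put
$$
P_j=\frac1{2\pi i}\int_{\partial\mathcal R_j}(\la-L)^{-1}d\la,\qquad S_N=\sum_{|j|\le N}P_j .
$$

\begin{Proposition}\label{riesz}
(a) The ranks of $P_j$ and the norms $\|P_j\|_{L^1\to L^\infty}$ are bounded.

(b) If $g\in L^1$ and $\int g^Tu\,dx=0$ for all root functions $u$, then $g=0$.

(c) For $f\in L^2$ the series $\sum P_jf$ converges to $f$ unconditionally, and $\|f\|^2\asymp\sum\|P_jf\|^2$.
\end{Proposition}

\begin{proof}
(a) The kernels of $P_j$ are bounded by (\ref{Gest}). If $\la$ is a zero of $\chi$ of order $l$, then by (\ref{G2}) the range of $P(\la)$ lies in the span of the columns of $\partial_\la^kY(\cdot,0)$, $k<l$. So the rank of $P_j$ is at most $2m$.

(b) For $f\in L^\infty$ the function $\int g^T(\la-L)^{-1}f\,dx$ is entire. By (\ref{Gest}) it is bounded outside the rectangles, hence everywhere, and it tends to zero as $\tau\to\infty$. So it vanishes, and $\int g(x)^TG(x,s;\la)\,dx=0$ for almost all $s$. By (\ref{G2}) this means that $\int_0^sg(x)^TY(x,0)\,dx$ is constant in $s$. Therefore $g=0$.

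(c) Let $f,g\in L^2$, and put
$$
F_1(\la)=\int_0^\pi Y(0,s)Jf(s)\,ds,\qquad F_2(\la)=\int_0^\pi Y(x,0)^T\overline{g(x)}\,dx .
$$
By (\ref{G2}), $|\langle P_jf,g\rangle|\le C\sup_{\mathcal R_j}\|F_1\|\sup_{\mathcal R_j}\|F_2\|$. The entries of $Y(0,s)$ are, up to sign, those of $Y(s,0)$. So (\ref{bessel}) bounds the $L^2$-norms of the entire functions $F_1,F_2$ over the strip $|\tau|\le h+1$. The mean value inequality gives $\sum_j\sup_{\mathcal R_j}\|F_1\|^2\le C\|f\|^2$, and likewise for $F_2$. Hence
$$
\sum_j|\langle P_jf,g\rangle|\le C\|f\|\,\|g\| .
$$
Thus all finite sums $\sum\pm P_j$ are uniformly bounded. Together with (b) this gives unconditional convergence. Averaging over the signs gives the equivalence of norms.
\end{proof}

For an eigenvalue $\la$ let $\sum_{k\ge0}\mathcal N_k(z-\la)^{-k-1}$ be the principal part of $\mathcal N(z)$ at $\la$, and put
$$
\nu(\la)=\max_k\|\mathcal N_k\| .
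$$
If $\la$ is a simple zero of $\chi$, then $\nu(\la)=\|1-\theta M(\la)\|/|\chi'(\la)|$.

\begin{Lemma}\label{nu}
$\|P(\la)\|_{L^2\to L^2}\asymp\nu(\la)$, uniformly over the eigenvalues.
\end{Lemma}

\begin{proof}
The operator $(L-\la)^kP(\la)$ has the kernel
\begin{equation}\label{res}
\operatorname*{Res}_{z=\la}\ (z-\la)^kY(x,0;z)\mathcal N(z)Y(0,s;z)\,iJ .
\end{equation}
The pole of $\mathcal N$ has order at most $m$. The first $m$ derivatives of $Y$ in $z$ are bounded in the strip, by Cauchy's estimates. Taking $k=0$ we get $\|P(\la)\|\le C\nu(\la)$.

Conversely, let $\la\in\mathcal R_j$ and $k<m$. Integration over $\partial\mathcal R_j$ shows that the kernel of $(L-\la)^kP_j$ is bounded by $C$. Since $(L-\la)^kP(\la)=(L-\la)^kP_j\cdot P(\la)\cdot P_j$, the kernel (\ref{res}) is essentially bounded by $C\|P(\la)\|$. It is right-continuous in $(x,s)$, and its value at $(0,0)$ is $\mathcal N_k\,iJ$.
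\end{proof}

3. Let $H$ be the Hill operator (\ref{hill}), with Riesz projections $P^H(\cdot)$. Taking residues in (\ref{HL}) we obtain
\begin{equation}\label{PH}
\mathbf e^TP(k)\mathbf e=\tfrac12P^H(k^2-c)\quad(k\ne0),\qquad\mathbf e^TP(0)\mathbf e=P^H(-c).
\end{equation}
Therefore
$$
P_0^H=\mathbf e^TP_0\mathbf e,\qquad P_j^H=\mathbf e^T(P_j+P_{-j})\mathbf e\quad(j\ge1)
$$
are disjoint Riesz projections of $H$, with partial sums $S_N^H=\mathbf e^TS_N\mathbf e$. Also, $\mathbf e^T$ maps root functions of $L$ to root functions of $H$ or to zero. Hence {\em Proposition \ref{riesz} holds for $H$ and the projections $P_j^H$.}

\section{Partial sums in Banach function spaces}

1. We call a Banach space $X$ of measurable functions on $[0,\pi]$ {\em admissible} if

(i) $L^\infty\subset X\subset L^1$, with continuous inclusions;

(ii) $|g|\le|f|$ and $f\in X$ imply $g\in X$ and $\|g\|_X\le\|f\|_X$;

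(iii) $\|f1_E\|_X\to0$ as $|E|\to0$, for every $f\in X$.

For Banach function spaces, (iii) is equivalent to separability. Trigonometric polynomials are dense in $X$. The dual of $X$ is a space $X'\subset L^1$ with property (ii), under the pairing $\int fg$. See \cite[Chapter 1]{BS}. By Proposition \ref{riesz}(b), the root functions of $L$ are complete in $X^2$, and those of $H$ are complete in $X$.

Let $D_N$ be the Fourier projection onto the span of $e^{inx}$, $n\in\Gamma$, $|n|\le N$. Then $S_N^0=\diag(D_N,D_N)$ and $\mathbf e^TS_N^0\mathbf e=D_N$. Multiplication by $e^{inx}$ is an isometry of $X$, and the projections onto single exponentials are uniformly bounded. So, for either choice of $\Gamma$, the $D_N$ are uniformly bounded in $X$ exactly when the trigonometric system $1,e^{2ix},e^{-2ix},\dots$ is a basis in $X$.

\begin{Theorem}\label{space}
Let $v$ be in (M) or (F), and let $X$ be admissible. The following are equivalent:

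(a) $\sup_N\|S_N\|_{X^2\to X^2}<\infty$;

(b) $\sup_N\|\mathbf e^TS_N\mathbf e\|_{X\to X}<\infty$;

(c) the trigonometric system is a basis in $X$.
\end{Theorem}

Clearly (a) implies (b). We prove (b)$\Rightarrow$(c)$\Rightarrow$(a) separately for the two classes. If $d(x,s)>0$, then by (\ref{Gest}) the horizontal sides of the contour for $S_N$ may be moved to infinity. So the kernel of $S_N$ is
\begin{equation}\label{SN}
S_N(x,s)=\frac1{2\pi}\int_\R\bigl[G(x,s;\sigma_N+i\tau)-G(x,s;-\sigma_N+i\tau)\bigr]d\tau .
\end{equation}
\bigskip

2. {\em Proof for the class (F).} By (\ref{Gest}) and (\ref{SN}),
$$
\|(S_N-S_N^0)(x,s)\|\le C\sum_\pm\int_\R\eta(\pm\sigma_N+i\tau)\,e^{-|\tau|d(x,s)}d\tau .
$$
By (\ref{F1}), Proposition \ref{propY}(d) and dominated convergence,
$$
\varepsilon_N:=\sum_\pm\int_\R\frac{\eta(\pm\sigma_N+i\tau)}{1+|\tau|}\,d\tau\to0 .
$$
The operator with kernel $e^{-|\tau|d(x,s)}$ has norm $O((1+|\tau|)^{-1})$ in $L^\infty$. Hence $\|S_N-S_N^0\|_{L^\infty\to L^\infty}\le C\varepsilon_N$.

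Assume (b), and let $f$ be a $\pi$-periodic trigonometric polynomial. Let $\mathcal Pf$ be its part with nonpositive frequencies. For large $N\in\Gamma$ we have $\mathcal Pf=e^{-iNx}D_N(e^{iNx}f)$, so
$$
\|\mathcal Pf\|_X\le C\|f\|_X+C\varepsilon_N\|f\|_\infty .
$$
Letting $N\to\infty$ we see that $\mathcal P$ is bounded in $X$. Each Fourier partial sum is a difference of two conjugates of $\mathcal P$ by exponentials. This proves (c).

Assume (c). The Poisson means are convex combinations of Fourier partial sums, so they are uniformly bounded in $X$. The kernel $(1+|\tau|)e^{-|\tau|d(x,s)}$ is at most a constant times the Poisson kernel of radius $1-(2+|\tau|)^{-1}$. Hence $\|S_N-S_N^0\|_{X^2\to X^2}\le C\varepsilon_N$, and (a) follows. \qed
\bigskip

3. {\em Proof for the class (M).} If $s$ is not an atom, then $G(\cdot,s)-G^0(\cdot,s)$ solves the free boundary value problem with the inhomogeneous term $d\omega(x)\,G(x-0,s)$. Thus
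$$
G(x,s)-G^0(x,s)=\int_{[0,\pi)}G^0(x,t)\,(iJ)^{-1}d\omega(t)\,G(t-0,s).
$$
We estimate both factors by (\ref{Gest}) and integrate over $\tau$ in (\ref{SN}). This gives the key inequality
\begin{equation}\label{key}
\|(S_N-S_N^0)(x,s)\|\le C\int_{[0,\pi)}\frac{d|\omega|(t)}{d(x,t)+d(t,s)}\qquad\text{a.e.}
\end{equation}
Consider the following property of $X$: for all $t$, all $f\in X$ and all $g\in X'$,
\begin{equation}\label{T}
\iint\frac{|g(x)|\,|f(s)|}{d(x,t)+d(t,s)}\,ds\,dx\le C\|f\|_X\|g\|_{X'} .
\end{equation}
By (\ref{key}), it implies that $S_N-S_N^0$ is uniformly bounded in $X^2$. We show below that (b), for any potential in (M), implies (\ref{T}). Then (b) implies (c). Also, (c) is the condition (b) for $v=0$, so it implies (\ref{T}) and hence (a).

{\em Step 1.} Let $0<\ell=|x-s|<\pi/2$, where $x$ and $s$ are not atoms. Let $a$ be the product of the $a_t$ between $x$ and $s$, and put $\mathsf g(\la)=\mathbf e^TG(x,s;\la)\mathbf e$. We claim that
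\begin{equation}\label{lim}
e^{\mp i\la\ell}\mathsf g(\la)\to\mp\frac i{2a}\quad\text{as }\tau\to\pm\infty,\text{ uniformly in }\sigma .
\end{equation}
Let $s<x$ and $\tau\to+\infty$. In (\ref{G}) the term $Y(x,s)/\chi$ is $O(e^{-\tau(\pi-\ell)})=o(e^{-\tau\ell})$. The matrix $Y(x-\pi,s)$ is the adjugate of $Y(s,x-\pi)$, so Proposition \ref{propY}(b) gives
$$
e^{i\la(\pi-\ell)}Y(x-\pi,s)\to(a_*/a)\Pi_2 .
$$
By (\ref{chi}), $e^{-i\la\ell}G\to-i\Pi_2/a$. In the same way $e^{i\la\ell}G\to i\Pi_1/a$ as $\tau\to-\infty$. For $x<s$ we use $G(x,s)=\theta G(x,s-\pi)$ and get the limits $-i\Pi_1/a$ and $i\Pi_2/a$. Since $\mathbf e^T\Pi_j\mathbf e=\frac12$, the claim follows.

{\em Step 2.} For $\sigma\ge0$ put
$$
K_\sigma(x,s)=\frac1{2\pi}\int_{|\tau|>h}\bigl[\mathsf g(\sigma+i\tau)-\mathsf g(-\sigma+i\tau)\bigr]d\tau .
$$
If $N\le\sigma\le N+1$, then by (\ref{Gest}), (\ref{SN}) and Cauchy's theorem
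\begin{equation}\label{KS}
|K_\sigma(x,s)-\mathbf e^TS_N(x,s)\mathbf e|\le C .
\end{equation}
Suppose that a function is bounded and analytic in a half-plane $\pm\tau\ge h$ and has a uniform limit as $\tau\to\pm\infty$. By Cauchy's theorem, its mean value over every horizontal half-line equals that limit. We apply this to $e^{i\la\ell}\mathsf g$ and $e^{-i\la\ell}\mathsf g$ in both half-planes. By (\ref{lim}), for each $|\tau|>h$ the mean value in $\sigma$ of $e^{-i\sigma\ell}[\mathsf g(\sigma+i\tau)-\mathsf g(-\sigma+i\tau)]$ is $e^{-|\tau|\ell}/(2ia)$. Dominated convergence gives
\begin{equation}\label{mean}
\lim_{R\to\infty}\frac1R\int_0^Re^{-i\sigma\ell}K_\sigma(x,s)\,d\sigma=\frac{e^{-h\ell}}{2\pi i\,a\,\ell},\qquad|K_\sigma(x,s)|\le\frac C\ell .
\end{equation}

Fix $t$, and let $I_-=(t-\pi/4,t)$, $I_+=(t,t+\pi/4)$. Let $f,g$ be bounded, with $f$ supported in one of these intervals and $g$ in the other. Then $\ell=|x-t|+|s-t|$ on the product of the supports, and $1/\ell$ is integrable there. Each of $e^{-i\sigma\ell}$, $e^{-h\ell}$ and $a$ is a function of $x$ times a function of $s$, and these factors are bounded above and below in modulus. By (b) and (\ref{KS}),
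$$
\Bigl|\iint a\,e^{h\ell}e^{-i\sigma\ell}K_\sigma(x,s)\,|g(x)|\,|f(s)|\,ds\,dx\Bigr|\le C\|f\|_X\|g\|_{X'} .
$$
Averaging over $\sigma$ and using (\ref{mean}), we obtain (\ref{T}) for these $f,g$. By monotone convergence they need not be bounded.

{\em Step 3.} Let $A_\varepsilon$ be the operator with kernel $1/|x-s|$ restricted to the set where $x,s$ lie in different intervals $I_\pm$ and $|x-s|>\varepsilon$. It maps $L^1$ into $L^\infty$. By Step 2 its norm in $X$ is bounded uniformly in $\varepsilon$ and $t$, and so is the norm of $A_\varepsilon^2$. Let $x,s$ lie in the same interval $I_\pm$. As $\varepsilon\to0$, the kernel of $A_\varepsilon^2$ increases to
$$
\int_0^{\pi/4}\frac{dr}{(|x-t|+r)(|s-t|+r)}\ge\frac1{4(|x-t|+|s-t|)} .
$$
This gives (\ref{T}) on $I_+\times I_+$ and on $I_-\times I_-$. Outside $(I_-\cup I_+)^2$ the kernel in (\ref{T}) is at most $4/\pi$. The proof of Theorem \ref{space} is complete. \qed

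\section{Spectral triangles and norms of eigenprojections}

1. In this section $v\in$ (R), so $Y$ is continuous in $(x,s)$. The scalar product is $\frac1\pi\int_0^\pi$, and $o(\cdot)$ refers to $|n|\to\infty$. The Dirichlet eigenvalues of $L$ are the zeros of
$$
D(\la)=(1,-1)\,M(\la)\,(1,1)^T .
$$
By Proposition \ref{propY}(d), in horizontal strips
$$
\chi(\la)=2-2\theta\cos\pi\la+o(1),\qquad D(\la)=-2i\sin\pi\la+o(1).
$$
So for large $|n|$ the disc $|\la-n|<\frac12$ contains exactly one Dirichlet eigenvalue $\mu_n=n+o(1)$. The eigenvalues of $L$ in $\mathcal R_n$ are $n+o(1)$, and there are none if $n\notin\Gamma$.

Let $n\in\Gamma$. By (\ref{G}), $G-G^0\to0$ uniformly on the circles $|\la-n|=\frac12$. Integrating, we see that the kernels of $P_n-P_n^0$ and of $(L-n)P_n$ tend to zero uniformly. In particular $P_n$ has rank $2$. Let $\la_n^\pm$ be the eigenvalues of $L$ in its range, and put
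$$
\gamma_n=\la_n^+-\la_n^-,\qquad\la_n^*=\tfrac12(\la_n^++\la_n^-),\qquad\mathcal M=\{n\in\Gamma:\ |n|\text{ large},\ \gamma_n\ne0\}.
$$
For a Hill operator we use the same notation for its own eigenvalues, with $n>0$. They are $k^2-c$, where $k$ runs over the corresponding eigenvalues of $L$.

Let $F_n(\la)$ be the matrix of the compression of the resolvent to the $n$-th free eigenspace. We use the basis $(e^{-inx},0)^T$, $(0,e^{inx})^T$ in the Dirac case, and $e^{-inx}$, $-e^{inx}$ in the Hill case. Let $\beta_n^\mp$ be the off-diagonal entries of $-F_n(\la_n^*)^{-1}$, and put
$$
t_n=|\beta_n^-/\beta_n^+|\in[0,\infty].
$$
The proof below shows that $t_n$ is well defined for $n\in\mathcal M$. By the Schur complement formula, for the potentials of \cite{DM12} the numbers $\beta_n^\pm$ are, up to sign and labelling, the Lyapunov--Schmidt functionals $\beta_n^\pm(z_n^*)$ of that paper.

\begin{Theorem}\label{sharp}
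For a Dirac operator of class (R), and for a Hill operator (\ref{hill}), formula (\ref{ecc}) holds as $|n|\to\infty$, $n\in\mathcal M$. Moreover,
\begin{equation}\label{tn}
\frac1{\kappa_n}=\frac2{t_n^{1/2}+t_n^{-1/2}}+o(1).
\end{equation}
\end{Theorem}

2. The proof uses one elementary fact about $2\times2$ matrices.

\begin{Lemma}\label{inv}
Let $F_n(z)=U_n(z-B_n)^{-1}W_n+\Theta_n(z)$, where $U_n,W_n\to1$, $B_n\to0$, and the $\Theta_n$ are holomorphic and uniformly bounded for $|z|<\frac14$. Then for large $|n|$ the function $F_n^{-1}$ extends holomorphically to a fixed disc about $0$. If $z_n\to0$, then
$$
F_n(z_n)^{-1}=z_n-B_n+o(|z_n|+\|B_n\|).
$$
\end{Lemma}

\begin{proof}
We have $F_n^{-1}=W_n^{-1}(z-B_n)\bigl[U_n+\Theta_n(z)W_n^{-1}(z-B_n)\bigr]^{-1}$. The bracket is invertible in a fixed disc, and it tends to $1$ at $z=z_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
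We begin with the Dirac case and often omit the index $n$. Let $\Phi^0(x)=e^{-inJx}$ and $\Phi=P_n\Phi^0$. Then $\Phi=\Phi^0+o(1)$ uniformly, and the columns of $\Phi$ form a basis in the range of $P_n$. The kernel of $P_n$ is $\frac1\pi\Phi(x)\Psi(s)$, where $\Psi=\pi\Phi(0)^{-1}P_n(0,\cdot)=(\Phi^0)^*+o(1)$ uniformly. Define the matrix $B$ by $(L-\la^*)\Phi=\Phi B$. It is traceless, its eigenvalues are $\pm\gamma/2$, and $B\to0$. For $\la=\la^*+z$ we have
\begin{equation}\label{local}
\pi G(x,s;\la)=\Phi(x)(z-B)^{-1}\Psi(s)+\Theta(x,s;z),
\end{equation}
with $\Theta$ holomorphic in the disc $|\la-n|\le\frac12$. This holds at every $(x,s)$, because the principal parts of $G$ are continuous in $(x,s)$ by (\ref{G2}). By the maximum principle $\Theta$ is uniformly bounded.

By (\ref{G2}), $G(0,0;\la)=(1-\theta M)^{-1}iJ$. So Lemma \ref{inv}, applied to (\ref{local}) at $x=s=0$, gives
\begin{equation}\label{MB}
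1-\theta M(\la^*+z)=i\pi J(z-B)+o(|z|+\|B\|)\qquad\text{for }z=z_n\to0 .
\end{equation}
We use this twice. First take $z=0$. Since $\det M=1$,
$$
\tr(1-\theta M)=\det(1-\theta M)=O(\|B\|^2).
$$
Hence $2B_{11}=\tr JB=o(\|B\|)$. Therefore $\|B\|\asymp b:=|B_{12}|+|B_{21}|$, and $b>0$ for $n\in\mathcal M$. Next take $z=\mu-\la^*$. Multiply (\ref{MB}) by $(1,-1)$ on the left and by $(1,1)^T$ on the right. The left side vanishes, so $2z-B_{12}-B_{21}=o(|z|+b)$. Thus
$$
\mu-\la^*=\tfrac12(B_{12}+B_{21})+o(b).
$$

Since $\gamma^2/4=B_{11}^2+B_{12}B_{21}$, we can choose square roots $\xi_1^2=B_{12}$, $\xi_2^2=B_{21}$ such that $|\gamma/2-\xi_1\xi_2|\le|B_{11}|$. Then
\begin{equation}\label{sides}
\gamma=2\xi_1\xi_2+o(b),\qquad\mu-\la^\pm=\tfrac12(\xi_1\mp\xi_2)^2+o(b).
\end{equation}
By the parallelogram law,
\begin{equation}\label{sum}
|\mu-\la^+|+|\mu-\la^-|=b\,(1+o(1)).
\end{equation}

The eigenprojections of $B$ are $\frac12\pm B/\gamma$. They have rank one, so their operator and Hilbert--Schmidt norms coincide. By (\ref{sides}),
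$$
\Bigl\|\frac12\pm\frac B\gamma\Bigr\|^2=\frac{\frac12|\gamma|^2+|B_{12}|^2+|B_{21}|^2+2|B_{11}|^2}{|\gamma|^2}=\frac{b^2}{|\gamma|^2}(1+o(1)).
$$
Regard $\Phi$ and $\Psi$ as operators $\mathbb C^2\to L^2$ and $L^2\to\mathbb C^2$. They are close in norm to an isometry and its adjoint, $\Psi\Phi=1$, and $P(\la^\pm)=\Phi(\frac12\pm B/\gamma)\Psi$. The number $\kappa_n$ is the norm of the restriction of $P(\la^\pm)$ to the range of $P_n$. Hence
\begin{equation}\label{kb}
\|P(\la^\pm)\|\sim\kappa_n\sim b/|\gamma| .
\end{equation}
Together with (\ref{sum}) this proves (\ref{ecc}).

Compressing (\ref{local}) to the free eigenspace, we see that $F_n$ also has the form required in Lemma \ref{inv}. So $\beta^-=B_{12}+o(b)$ and $\beta^+=B_{21}+o(b)$. By (\ref{sides}),
$$
\frac{|\gamma|}b=\frac{2|\beta^+\beta^-|^{1/2}}{|\beta^+|+|\beta^-|}+o(1),
$$
which gives (\ref{tn}).

In the Hill case let $\Phi,\Psi,B,b,\gamma$ refer to the associated Dirac operator, and let $k^\pm$, $k^*$ be its eigenvalues near $n$ and their mean. The operators $\Phi^H=\sqrt2\,\mathbf e^T\Phi$ and $\Psi^H=\sqrt2\,\Psi\mathbf e$ are close to the isometry $(e^{-inx},-e^{inx})$ and its adjoint. By (\ref{PH}) the eigenprojections of $H$ are $\Phi^H(\frac12\pm B/\gamma)\Psi^H$. So the norms of these projections, and $\kappa_n$, are again asymptotically equal to $b/|\gamma|$. The map $k\mapsto k^2-c$ multiplies each side of the spectral triangle by $2n(1+o(1))$. This proves (\ref{ecc}).

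Finally, by (\ref{HL}) and (\ref{local}), Lemma \ref{inv} applies to $2kF_n(k^2-c)$ with $z=k-k^*$. The midpoint of the two Hill eigenvalues corresponds to $z=O(|\gamma|^2)=o(b)$. Hence $\beta^-/(2k)=B_{12}+o(b)$ and $\beta^+/(2k)=B_{21}+o(b)$, and (\ref{tn}) follows as before.
\end{proof}

\section{Measures whose Fourier coefficients do not tend to zero}

For a general potential in (M), and a simple eigenvalue $\la$, the ratio $r_n$ takes the form
$$
r(\la)=\frac{\dist(\la,\{D=0\})}{\dist(\la,Sp(L)\setminus\{\la\})}.
$$
For $v\in$ (R) the boundedness of $r(\la)$ is the condition (\ref{GT}).

\begin{Example}\label{ex}
There is a potential in (M) without atoms such that $L$, under $Per^+$, is similar to a self-adjoint operator, but $\sup r(\la)=\infty$.
\end{Example}

\begin{proof}
Let $\mathcal G$ be the set of right-continuous functions $g$ on $[0,\pi]$ that vanish outside $[\frac\pi6,\frac{5\pi}6)$, equal $1$ on $[\frac\pi3,\frac{2\pi}3)$, and are monotone on each half of $[0,\pi]$. It is compact in the $L^1$-metric. For $g\in\mathcal G$ define $\zeta<-1$ by
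\begin{equation}\label{zeta}
2\int_0^\pi\cosh2g\,dx+(\zeta+\zeta^{-1})\int_0^\pi\sinh2g\,dx=0 .
\end{equation}
It depends continuously on $g$. Define the potential by
$$
iJv=\Sigma\,dg,\qquad\Sigma=\begin{pmatrix}0&\zeta\\\zeta^{-1}&0\end{pmatrix}.
$$
Then $v\in$ (M), $V=e^{g\Sigma}$ and $J\Sigma=-\Sigma J$. So $L=e^{-g\Sigma}\,iJ\frac d{dx}\,e^{-g\Sigma}$. Conjugation by $\diag(\zeta,1)$ makes $\Sigma$ Hermitian and $L$ self-adjoint.

By (\ref{Z}), $M=Z(\pi)$, where $Z'=-i\la Je^{2g\Sigma}Z$ and $Z(0)=1$. So $M(\la)$ depends continuously on $g$, locally uniformly in $\la$. The matrix $\Xi=\int_0^\pi e^{2g\Sigma}dx$ has the distinct positive eigenvalues $\int e^{\pm2g}dx$. By (\ref{zeta}), $(1,1)\,\Xi\,(1,1)^T=0$.

Let $g$ be a step function, with values $g_0=0,g_1,\dots,g_k$ on consecutive intervals of rationally independent lengths $\ell_0,\dots,\ell_k$. Such functions are dense in $\mathcal G$. Then $M$ is the ordered product of the matrices $\exp(-i\la\ell_jJe^{2g_j\Sigma})$. Since $(Je^{2g_j\Sigma})^2=1$, each factor is $2\pi$-periodic in $\la\ell_j$. By Kronecker's theorem, for small $\varepsilon>0$ there is a real $\la_\varepsilon$ such that, modulo $2\pi$ and up to errors at most $\varepsilon^2$, we have $\la_\varepsilon\ell_0\equiv\varepsilon$ and $\la_\varepsilon\ell_j\equiv0$ for $j\ge1$. Hence
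$$
M(\la_\varepsilon+z)=1-iJ(z\Xi+\varepsilon)+O(|z|^2+\varepsilon^2),\qquad|z|\le1 .
$$
It follows that $\varepsilon^{-2}\chi(\la_\varepsilon+\varepsilon\xi)\to\det(\xi\Xi+1)$ as $\varepsilon\to0$, locally uniformly in $\xi$. So $\chi$ has two distinct simple zeros within $C\varepsilon$ of $\la_\varepsilon$. They are simple eigenvalues. On the other hand,
$$
D(\la_\varepsilon+z)=-2i\varepsilon+O(|z|^2+\varepsilon^2),
$$
so $D$ has no zeros within $\sqrt\varepsilon/C$ of $\la_\varepsilon$. Thus $\sup r(\la)=\infty$ for this $g$.

Let $\mathcal O_N$ be the set of $g\in\mathcal G$ for which $\chi$ has a simple zero with $r(\la)>N$. It is open by Hurwitz's theorem, and we have shown that it is dense. The set of $g$ whose jumps are all less than $1/N$ in modulus is also open and dense. By Baire's theorem some $g$ lies in all these sets. It is continuous, and it gives the required potential.
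\end{proof}

\section{Criteria for the basis property}

1. Choose an orthonormal basis in each root subspace. Enumerate the union of these bases as $\{u_k\}$, in order of nondecreasing modulus of the eigenvalues. This is what we mean by the {\em naturally ordered} root functions. For an admissible space $X$ put $\mathcal X=X^2$ in the Dirac case and $\mathcal X=X$ in the Hill case. In the Hill case we drop the superscript $H$ from the projections.

\begin{Theorem}\label{main}
Consider, under $Per^+$ or $Per^-$, a Dirac operator with potential in (M) or (F), or a Hill operator (\ref{hill}); the latter includes every potential in $H^{-1}_{per}$.

{\rm I.} The following conditions are equivalent.

(1) Some sequence of root functions is a Riesz basis in $L^2$.

(2) The system $\{u_k\}$ is a Riesz basis in $L^2$.

(3) For some admissible $X$, some sequence of root functions, in some order, is a Schauder basis in $\mathcal X$.

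(4) $\sup_\la\|P(\la)\|_{L^2\to L^2}<\infty$.

In the Dirac case they are also equivalent to

(5) $\sup_\la\nu(\la)<\infty$.
\smallskip

{\rm II.} For Dirac operators of class (R) and for Hill operators, formula (\ref{ecc}) holds, and (1)--(4) are equivalent to each of the conditions

(6) $\sup_{n\in\mathcal M}\kappa_n<\infty$;

(7) $\sup_{n\in\mathcal M}|\mu_n-\la_n^+|/|\la_n^+-\la_n^-|<\infty$;

(8) there is $C$ such that $1/C\le t_n\le C$ for all but finitely many $n\in\mathcal M$.
\smallskip

{\rm III.} Let $X$ be any admissible space. The system $\{u_k\}$ is a basis in $\mathcal X$ if and only if (1) holds and the trigonometric system is a basis in $X$.
\end{Theorem}

\begin{proof}
Suppose that an operator $A$ satisfies $A=P_jAP_j$. By Proposition \ref{riesz}(a) and the inclusions $L^\infty\subset X\subset L^1$,
\begin{equation}\label{equiv}
\|A\|_{\mathcal X\to\mathcal X}\asymp\|A\|_{L^1\to L^\infty}\asymp\|A\|_{L^2\to L^2},
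\end{equation}
uniformly in $j$.

I. Clearly (2)$\Rightarrow$(1)$\Rightarrow$(3). Assume (3). The projection $P(\la)$ fixes the basis vectors that belong to $\la$ and annihilates the others. So it is a sum of a bounded number of coordinate projections of the basis. These are uniformly bounded in $\mathcal X$, and (\ref{equiv}) gives (4).

Assume (4). Each $P_j$ is a sum of a bounded number of projections $P(\la)$. By Proposition \ref{riesz}(c),
$$
\|f\|^2\asymp\sum_j\|P_jf\|^2\asymp\sum_\la\|P(\la)f\|^2 .
$$
Since $\{u_k\}$ is complete and is orthonormal within each root subspace, (2) follows. Lemma \ref{nu} gives (4)$\Leftrightarrow$(5).

II. For large $|n|$ with $\gamma_n=0$ we have $P(\la_n^+)=P_n$, and these projections are uniformly bounded. So (4) depends only on $n\in\mathcal M$, and the claim follows from Theorem \ref{sharp}.

III. If $\{u_k\}$ is a basis in $\mathcal X$, then (3) holds. So in both directions we may assume (1)--(4). The projections $q_k$ of the biorthogonal expansion in $\{u_k\}$ are then uniformly bounded in $L^2$, and by (\ref{equiv}) also in $\mathcal X$. The system is complete in $\mathcal X$. Hence it is a basis exactly when the sums $q_1+\dots+q_K$ are uniformly bounded in $\mathcal X$.

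By Proposition \ref{loc}, each such sum differs from some $S_N$ by a bounded number of terms $q_k$, and conversely. So $\{u_k\}$ is a basis exactly when the $S_N$ are uniformly bounded in $\mathcal X$. It remains to apply Theorem \ref{space}: we use (a)$\Leftrightarrow$(c) in the Dirac case and (b)$\Leftrightarrow$(c) in the Hill case.
\end{proof}

2. The trigonometric system is a basis in a separable rearrangement invariant space if and only if its Boyd indices satisfy $1<p_X\le q_X<\infty$ \cite[Theorem 2.c.16]{LT}. It is a basis in $L^p(w)$, $1<p<\infty$, if and only if the periodic weight $w$ satisfies the Muckenhoupt condition $A_p$ \cite{HMW}. So Part III gives the following.

\begin{Corollary}
Let the operator be as in Theorem \ref{main}.

(a) If $X$ is a separable rearrangement invariant space, then $\{u_k\}$ is a basis in $\mathcal X$ if and only if (1) holds and $1<p_X\le q_X<\infty$.

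(b) If $X=L^p(w)$, where $1<p<\infty$ and $w,w^{-1/(p-1)}\in L^1$, then $\{u_k\}$ is a basis in $\mathcal X$ if and only if (1) holds and $w\in A_p$ on $\R/\pi\Z$.
\end{Corollary}

Thus the restriction $1/a-1/b<1/2$, imposed in \cite{DM12} on spaces with $L^b\subset X\subset L^a$, is not needed. On the other hand, for $a<b$ these inclusions do not make the Boyd indices nontrivial. To see this, take a quasiconcave function that lies between $t^{1/a_1}$ and $t^{1/b_1}$, $a<a_1<b_1<b$, and is constant on intervals $[\epsilon_k,k\epsilon_k]$ with $\epsilon_k\to0$. The Lorentz space of its least concave majorant is an example. So the statement on such spaces in the arXiv version of \cite{DM12} requires the condition on the indices.
\bigskip

3. We end with the role of the hypotheses. By Example \ref{ex}, the equivalence (1)$\Leftrightarrow$(7) does not extend from (R) to all continuous measures, whereas (1)$\Leftrightarrow$(5) does. The condition (\ref{reg}) cannot be omitted from Part I. Indeed, if $v$ consists of one atom per period and $a_t=0$, then $\tr M\equiv0$. In that case $L$ has no eigenvalues, so (5) holds vacuously and (1) fails.

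\end{document}
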